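\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark} \newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\opnorm}[1]{\left\|#1\right\|_{\mathrm{op}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title[Quasimodes on curved hypersurfaces]{A short proof of the restriction estimate for quasimodes on curved hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $u$ be a localised, $L^2$ normalised $O(h)$ quasimode of a semiclassical pseudodifferential operator with admissible symbol, and let $H$ be a hypersurface to which the classical trajectories are at most simply tangent. Hassell and Tacy proved that $\|u\|_{L^2(H)}=O(h^{-1/6})$, and interpolated to obtain sharp $L^q(H)$ estimates.

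We give a short proof of their theorem. We reduce the $L^2$ bound to a pointwise inequality for the operator $\partial_s^2+Q(s)$, where $Q(s)$ is an increasing family of self-adjoint operators on a Hilbert space, and we prove that inequality with one commutator and one energy identity. The argument needs no parametrix, no dyadic decomposition and no cut off at an $h$-dependent scale.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a compact smooth hypersurface in a compact manifold $M$ of dimension $n\geq2$, and $P=P(h)$ is a semiclassical pseudodifferential operator on $M$. Its full symbol is smooth in $h$ and its principal symbol $p(x,\xi)$ is real. By a \emph{quasimode} we mean a family $u=u(h)$, defined for a set of values of $h>0$ accumulating at zero, with
$$
\norm{u}_{L^2(M)}=1,\qquad \norm{Pu}_{L^2(M)}=O(h).
$$
The basic example is a sequence of eigenfunctions of a Riemannian Laplacian, for which $P=h^2\Delta-1$.

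We are concerned with the size of $u$ on $H$ when $H$ bends away from the classical trajectories of $p$. The sharp bound is a theorem of Hassell and Tacy \cite{HT}, and our purpose is to prove it more simply.

Sogge \cite{Sogge} found the sharp $L^q(M)$ bounds for spectral clusters, and Koch, Tataru and Zworski \cite{KTZ} extended them to quasimodes. In 1998 Tataru \cite{Tataru} showed that the trace of a wave on a curved hypersurface loses only $1/6$ of a derivative. Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu} obtained $L^q$ estimates for Laplace eigenfunctions on submanifolds, with improvements on curved hypersurfaces. For quasimodes and an arbitrary hypersurface the result is due to Tacy. The terms used in it are explained in Definitions~\ref{localised} and \ref{admissible}.

\begin{thm}[{\cite[Theorem 1.7]{Tacy10}}]\label{general}
If $p$ is admissible and $u$ is a localised quasimode, then $\norm{u}_{L^q(H)}\lesssim h^{-\delta(n,q)}$, where
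$$
\delta(n,q)=
\begin{cases}
\frac{n-1}{4}-\frac{n-2}{2q},&2\leq q\leq\frac{2n}{n-1},\\[2pt]
\frac{n-1}{2}-\frac{n-1}{q},&\frac{2n}{n-1}\leq q\leq\infty.
\end{cases}
$$
\end{thm}

To see why curvature should lower the value $\delta(n,2)=1/4$, let $r$ be a local defining function for $H$, and let a dot denote differentiation along the flow
\begin{equation}\label{flow}
\dot x=\partial_\xi p,\qquad \dot\xi=-\partial_xp.
\end{equation}
Suppose that $\ddot r\neq0$ at each tangency. A trajectory then has normal velocity $|\dot r|\leq h^{1/3}$ only for a time $O(h^{1/3})$. By the uncertainty principle a wave with such velocities is spread over a layer of width at least $h^{2/3}$. This suggests that $\norm{u}_{L^2(H)}^2$ is at most of order $h^{1/3}/h^{2/3}$, which is the content of the theorem.

\begin{thm}[Hassell--Tacy \cite{HT}]\label{main}
Let $p$ be admissible, let $u$ be a localised quasimode, and let $H$ be curved with respect to the flow in the sense of Definition~\ref{curved}. Then
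\begin{equation}\label{L2}
\norm{u}_{L^2(H)}\lesssim h^{-1/6}.
\end{equation}
Consequently, for $2\leq q\leq 2n/(n-1)$,
\begin{equation}\label{Lq}
\norm{u}_{L^q(H)}\lesssim h^{-\tilde\delta(n,q)},\qquad
\tilde\delta(n,q)=\frac{n-1}{3}-\frac{2n-3}{3q}.
\end{equation}
\end{thm}

The proof in \cite{HT} constructs a parametrix and applies the theorem of Melrose and Taylor \cite{MT} on folding canonical relations, in the form given by Pan and Sogge \cite{PS}. For $n=2$, Oh and Ryu \cite{OR} replace the fold theorem by a direct study of an oscillatory kernel, which covers every order of contact. The closest predecessor of our argument is a second proof of \eqref{L2} by Tacy \cite{Tacy17}. She decomposes $u$ according to the size of the normal velocity and controls the pieces by commutators. Her restriction bounds for the pieces use symbols varying on $h$-dependent scales, regularised square roots of operators, and a Fourier integral operator.

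Here we regard $u$ as a function of $r$ with values in $L^2(\R^{n-1})$. Near a tangency it satisfies, after a unitary change of unknown and a rescaling, an ordinary differential equation $v''+Q(s)v=O(1)$, and curvature says exactly that $Q'>0$ (Section~\ref{evolution}). We then solve $w+w'=v$. A commutator bounds the $L^2$ norm of $w$ (Section~\ref{commutator}), and an energy identity converts this into a pointwise bound for $v$ (Section~\ref{energy}). Passing from $v$ to $w$ takes the place of the decomposition in the normal velocity. Beyond basic Hilbert space theory, the proof of \eqref{L2} quotes only the standard symbol calculus and the Malgrange preparation theorem.

\begin{remark}
Several ingredients have earlier sources. The use of a commutator to limit the mass at normal velocities below $h^{1/3}$ comes from \cite{Tacy17}. Commuting with a bounded increasing function of an observable is a classical device, see Kato \cite{Kato}. The energy identity is of Rellich type, as in the work of Christianson, Hassell and Toth \cite{CHT} on Neumann data. They too must control a term of the wrong sign, and do so by second microlocalisation; for us formula \eqref{green} suffices. Applying the preparation theorem at a glancing point is standard, and Galkowski \cite{Galkowski} does so in the present setting.
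\end{remark}

\section{Semiclassical Analysis}\label{semiclassical}

We begin with the hypotheses, which are those of \cite{HT}.

\begin{defin}\label{localised}
The family $u$ is \emph{localised} if $u-\chi(x,hD)u$ is $O(h^\infty)$, with all its derivatives, for some $\chi\in C_c^\infty(T^*M)$.
\end{defin}

\begin{defin}\label{admissible}
The symbol $p$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\partial_\xi p\neq0$ wherever $p=0$, and
\item[(A2)] each hypersurface $\{\xi: p(x,\xi)=0\}\subset T_x^*M$ has definite second fundamental form.
\end{itemize}
\end{defin}

\begin{defin}\label{curved}
The hypersurface $H$ is \emph{curved} with respect to the flow \eqref{flow} if
\begin{itemize}
\item[(A3)] $\ddot r\neq0$ at every point over $H$ at which $p=\dot r=0$.
\end{itemize}
\end{defin}

The exponent $\tilde\delta(n,q)$ is affine in $1/q$. It equals $1/6$ at $q=2$, and it equals $\delta(n,q)=(n-1)/2n$ at $q=2n/(n-1)$. Thus, just as in \cite{HT}, \eqref{Lq} follows by H\"older's inequality from \eqref{L2} and Theorem~\ref{general} at $q=2n/(n-1)$. This is our only use of Theorem~\ref{general}, and the rest of the proof concerns \eqref{L2}.

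Let $S$ be the class of symbols that are bounded together with all derivatives, uniformly in $h$. Write $c^w$ for the semiclassical Weyl quantisation of $c$, and $c(x,hD)$ for the left quantisation. We use the following facts from \cite[Chapter 4]{Zworski}. For $c\in S$ the operator $c^w$ is uniformly bounded on $L^2$, and it is self-adjoint if $c$ is real. For $c,d\in S$,
$$
c^wd^w=(cd+hS)^w,\qquad \tfrac{i}{h}[c^w,d^w]=(\{c,d\}+hS)^w,
$$
where $\{c,d\}=\partial_\xi c\cdot\partial_xd-\partial_xc\cdot\partial_\xi d$. The product formula persists for factors of polynomial growth when the other factor is compactly supported. Finally, if $c\geq\gamma>0$ then $c^w\geq\gamma/2$ for small $h$ (G\aa rding's inequality).

Multiplication by a smooth function preserves localisation and the bound $Pu=O(h)$. By a partition of unity we may therefore work on $\R^n$, with coordinates $x=(y,r)$ such that $H\subset\{r=0\}$, and dual coordinates $\xi=(\eta,\nu)$. As $u$ is localised we may cut off $p$ outside the region of interest and discard the lower order terms of $P$. So $p\in C_c^\infty$ and
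$$
\norm{u}_{L^2}\lesssim1,\qquad \norm{p^wu}_{L^2}\lesssim h.
$$
For $\chi\in C_c^\infty(\R^{2n})$ put $u_\chi=\chi(x,hD)u$. This function lies in $C_c^\infty(\R^n)$, and it vanishes on $H$ if $\supp\chi$ contains no point over $H$. We split the cut off in Definition~\ref{localised} into finitely many pieces of small support. It then suffices to fix a point $\rho_0=(x_0,\xi_0)$ with $x_0\in H$, and to prove that
\begin{equation}\label{local}
\norm{u_\chi}_{L^2(\{r=0\})}\lesssim h^{-1/6}
\end{equation}
whenever $\chi$ is supported sufficiently close to $\rho_0$.

We shall replace $p$ by simpler symbols using the following observation. Let $\ell$ be a polynomial in $r$ and $\nu$ with coefficients in $S$. Then
\begin{equation}\label{divide}
\ell=cp\ \text{ near }\supp\chi,\ \text{ with $c$ smooth}
\quad\Longrightarrow\quad \norm{\ell^wu_\chi}_{L^2}\lesssim h.
\end{equation}
Indeed $\ell^w\chi(x,hD)=(\ell\chi)^w+O(h)=(c\chi)^wp^w+O(h)$ in operator norm.

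\section{Evolution equation}\label{evolution}

We view $u_\chi$ as a function of $r$ with values in $\Hil=L^2(\R^{n-1}_y)$. The norm and inner product of $\Hil$ are written $|\cdot|$ and $(\cdot,\cdot)$, and those of $L^2(\R;\Hil)$ are written $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$. The left side of \eqref{local} is then $|u_\chi(0)|$. A real symbol $b(x,\eta)\in S$ independent of $\nu$ gives a norm-smooth family $B(r)=b^w(y,r,hD_y)$ of bounded self-adjoint operators on $\Hil$.

Suppose first that $p$ and $\dot r=\partial_\nu p$ do not both vanish at $\rho_0$. Then $\nu-b(x,\eta)$ is a smooth multiple of $p$ near $\rho_0$ for some real $b\in C_c^\infty$. To see this take $b=0$ if $p(\rho_0)\neq0$, and use the implicit function theorem otherwise. By \eqref{divide} we have $(hD_r-B)u_\chi=hf$ with $\norm{f}\lesssim1$. Since $B$ is self-adjoint,
$$
\frac{d}{dr}|u_\chi|^2=2\re(if,u_\chi),
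$$
so $|u_\chi(0)|^2\leq2\norm{f}\norm{u_\chi}\lesssim1$. This is stronger than \eqref{local}.

From now on $p=\partial_\nu p=0$ at $\rho_0$. By (A1) the set $\{\xi:p(x_0,\xi)=0\}$ is a hypersurface, and $\partial_\nu$ is tangent to it at $\xi_0$. Its second fundamental form in that direction is $\pm\partial_\nu^2p/|\partial_\xi p|$, so (A2) gives $\partial_\nu^2p(\rho_0)\neq0$. By (A3) we may assume that $\ddot r(\rho_0)>0$, after changing the sign of $r$ if necessary.

The Malgrange preparation theorem \cite[Theorem 7.5.5]{Hormander} states that a real smooth function which vanishes to order exactly two in one variable at a point is, near that point, the product of a nonvanishing smooth function and a monic quadratic polynomial in that variable. The coefficients of the polynomial are real smooth functions of the other variables. Completing the square, we have near $\rho_0$
\begin{equation}\label{prep}
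p=e\,\ell,\qquad \ell=\big(\nu-b(x,\eta)\big)^2-a(x,\eta),\qquad e\neq0,
\end{equation}
and $\ell=\nu-b=0$ at $\rho_0$. On functions of $(x,\eta)$, the bracket with $\nu-b$ is the vector field
$$
X=\partial_r-\partial_\eta b\cdot\partial_y+\partial_yb\cdot\partial_\eta.
$$
Now $\dot r=2e(\nu-b)+\ell\,\partial_\nu e$, and $\{p,\cdot\}=e\{\ell,\cdot\}$ where $\ell=0$. Hence at $\rho_0$
$$
\ddot r=2e^2\{\ell,\nu-b\}=2e^2\{\nu-b,a\}=2e^2Xa.
$$
Therefore $\gamma=Xa(\rho_0)$ is positive.

We extend $a$ and $b$ from a neighbourhood of $\rho_0$ so that this positivity holds everywhere. Take any real extension $b\in C_c^\infty(\R^{2n-1})$. Choose $\kappa\geq\gamma/2$ equal to $Xa$ near $\rho_0$, with $\kappa-\gamma\in C_c^\infty(\R^{2n-1})$, and choose a real extension $a_0\in C_c^\infty(\R^{2n-2})$ of $a|_{r=0}$. Since $Xr=1$, and $X=\partial_r$ outside a compact set, each integral curve of $X$ meets $r=0$ exactly once. So the problem
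$$
Xa=\kappa,\qquad a|_{r=0}=a_0
$$
has a global smooth solution. By uniqueness along integral curves it agrees with the original $a$ near $\rho_0$, and we take it as our extension. The function $a-\gamma r$ vanishes for large $|(y,\eta)|$ and has zero $r$-derivative for large $|r|$, so it belongs to $S$.

Let $A(r)=a^w(y,r,hD_y)$. The operator $(hD_r-B)^2-A$ differs from $\ell^w$ by $O(h)$ in norm, so \eqref{divide} and \eqref{prep} give
\begin{equation}\label{second}
\big((hD_r-B)^2-A\big)u_\chi=hf,\qquad \norm{f}\lesssim1.
\end{equation}
To remove $B$, let $U(r)$ solve the linear ordinary differential equation
$$
hD_rU=B(r)U,\qquad U(0)=\Id
$$
in the bounded operators on $\Hil$. Since $B$ is self-adjoint, $U(r)$ is unitary. For $c(x,\eta)$ in $S$, and also for $c=a$, we have
\begin{equation}\label{conj}
\frac{d}{dr}\big(U^*c^wU\big)=U^*\Big((\partial_rc)^w-\frac ih[B,c^w]\Big)U=U^*(Xc+hc_1)^wU
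\end{equation}
with $c_1\in S$. Put $R(r)=U^*AU$. We apply \eqref{conj} first with $c=a$ and then to the resulting symbol $\kappa+hc_1\in S$. With G\aa rding's inequality this shows that, for small $h$ and all $r$,
\begin{equation}\label{Rbounds}
\gamma/4\leq R'(r)\leq C,\qquad \opnorm{R''(r)}\leq C.
\end{equation}
By \eqref{second} the function $\tilde u=U^*u_\chi$ satisfies $h^2\tilde u''+R\tilde u=-hU^*f$. Finally we set
$$
v(s)=\tilde u(h^{2/3}s),\qquad Q(s)=h^{-2/3}R(h^{2/3}s),\qquad L=\partial_s^2+Q(s).
$$
Then $v(0)=u_\chi(0)$ and $Lv(s)=-h^{1/3}(U^*f)(h^{2/3}s)$. Taking norms in the variable $s$, and using \eqref{Rbounds}, we obtain
\begin{equation}\label{sizes}
\norm{v}\lesssim h^{-1/3},\qquad \norm{Lv}\lesssim1,\qquad \gamma/4\leq Q'\leq C,\qquad \opnorm{Q''}\lesssim h^{2/3}.
\end{equation}
It remains to prove the following inequality, in which $h$ no longer appears.

\begin{prop}\label{ode}
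Let $Q(s)$, $s\in\R$, be a norm-smooth family of bounded self-adjoint operators on a Hilbert space $\Hil$, and let $L=\partial_s^2+Q(s)$. Suppose that for all $s$
$$
0<c_0\leq Q'(s)\leq C_0,\qquad \opnorm{Q''(s)}\leq\mu.
$$
Then every $v\in C_c^\infty(\R;\Hil)$ satisfies
\begin{equation}\label{odeest}
|v(0)|^2\lesssim\norm{Lv}\norm{v}+\norm{Lv}^2+\mu\norm{v}^2,
\end{equation}
with a constant depending only on $c_0$ and $C_0$.
\end{prop}

Indeed, by \eqref{sizes} the three terms on the right of \eqref{odeest} are $O(h^{-1/3})$, $O(1)$ and $O(1)$, which gives \eqref{local}.

\section{Commutator estimate}\label{commutator}

In this section and the next, $Q$ and $v$ are as in Proposition~\ref{ode}. Define
$$
w(s)=\int_0^\infty e^{-t}v(s-t)\,dt,\qquad\text{so that}\qquad w+w'=v,\quad \norm{w}\leq\norm{v}.
$$
The function $w$ vanishes near $-\infty$ and is $e^{-s}$ times a fixed vector near $+\infty$, while $Q$ grows at most linearly. This justifies the integrations by parts below. The norm of $w$ measures the part of $v$ at frequencies of order one, that is, the part of $u$ at normal velocities of order $h^{1/3}$. Monotonicity of $Q$ makes it small.

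\begin{lem}\label{low}
We have $c_0\norm{w}^2\leq\pi\norm{Lv}\norm{v}+\frac32\mu\norm{v}^2$.
\end{lem}

\begin{proof}
Let $G=2i\arctan D_s$. Since $\arctan\sigma=\int_0^\infty e^{-t}t^{-1}\sin(t\sigma)\,dt$,
$$
Gv(s)=\int_0^\infty\frac{e^{-t}}{t}\big(v(s+t)-v(s-t)\big)\,dt.
$$
By Plancherel's theorem $G$ has norm at most $\pi$, so
\begin{equation}\label{virial}
\big|\langle[G,L]v,v\rangle\big|=\big|\langle GLv,v\rangle-\langle Gv,Lv\rangle\big|\leq2\pi\norm{Lv}\norm{v}.
\end{equation}
As $G$ commutes with $\partial_s^2$,
$$
[G,L]v(s)=\int_\R e^{-|t|}\,\frac{Q(s+t)-Q(s)}{t}\,v(s+t)\,dt.
$$
The difference quotient is within $\mu|t|/2$ of $Q'(s)$. Hence $\norm{[G,L]v-2Q'z}\leq\mu\norm{v}$, where
$$
z(s)=\frac12\int_\R e^{-|t|}v(s+t)\,dt,\qquad\text{that is,}\qquad z=(1-\partial_s^2)^{-1}v.
$$
Together with \eqref{virial} this gives
$$
|\langle Q'z,v\rangle|\leq\pi\norm{Lv}\norm{v}+\tfrac12\mu\norm{v}^2.
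$$
Now $v=w+w'$ and $w=z-z'$, so an integration by parts yields
$$
\langle Q'z,v\rangle=\langle Q'z-(Q'z)',w\rangle=\langle Q'w,w\rangle-\langle Q''z,w\rangle.
$$
The first term on the right is at least $c_0\norm{w}^2$. The second is at most $\mu\norm{v}^2$ in modulus, because $\norm{z},\norm{w}\leq\norm{v}$.
\end{proof}

\section{Energy estimate}\label{energy}

In view of Lemma~\ref{low}, the next lemma finishes the proof of Proposition~\ref{ode}, and with it the proof of Theorem~\ref{main}. It uses only the bound $\opnorm{Q'}\leq C_0$.

\begin{lem}\label{trace}
We have $|v(0)|\lesssim\norm{w}+\norm{Lv}$, with a constant depending only on $C_0$.
\end{lem}

\begin{proof}
Put $N=\norm{w}+\norm{Lv}$ and $g=Lw$. Then $g+g'=Lv+Q'w$, so
$$
|g(0)|^2\leq\norm{g}^2+\norm{g'}^2=\norm{g+g'}^2\lesssim N^2.
$$
Consider the energy
$$
E(s)=|w'|^2+(Qw,w)-2\re(g,w).
$$
Since $w''+Qw=g$, its derivative is $E'=(Q'w,w)-2\re(g',w)$. Integrating from $-\infty$, where $E$ vanishes, we find that
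\begin{equation}\label{Ebound}
|E(0)|\leq C_0\norm{w}^2+2\norm{g'}\norm{w}\lesssim N^2.
\end{equation}

The operator $Q_0=Q(0)$ need not be positive, so we estimate separately the component of $w(0)$ on which $Q_0<1$. Let $\Pi$ be the spectral projection of $Q_0$ onto $(-\infty,1)$, and define $K=\max(1,2-Q_0)^{1/2}$ by the functional calculus. Then
$$
K\geq1,\qquad K^2\Pi=(2-Q_0)\Pi,\qquad Q_0+K^2\Pi\geq1.
$$
Integrating by parts twice on each half line, and then substituting $w''=g-Qw$, we obtain
\begin{equation}\label{green}
\begin{aligned}
2K\Pi w(0)&=\int_\R e^{-|s|K}\,\Pi\big(K^2w-w''\big)\,ds\\
&=\int_\R e^{-|s|K}\,\Pi\big((2+Q(s)-Q_0)w-g\big)\,ds.
\end{aligned}
\end{equation}
The last integrand has norm at most $e^{-|s|}\big((2+C_0|s|)|w|+|g|\big)$. By the Cauchy--Schwarz inequality, $|K\Pi w(0)|\lesssim N$.

Combining this with \eqref{Ebound}, we have at $s=0$
\begin{align*}
|w'|^2+|w|^2&\leq|w'|^2+(Q_0w,w)+|K\Pi w|^2\\
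&=E+2\re(g,w)+|K\Pi w|^2\lesssim N^2+N|w|.
\end{align*}
Therefore $|v(0)|\leq|w(0)|+|w'(0)|\lesssim N$.
\end{proof}

\begin{remark}
Assumption (A2) entered the proof of \eqref{L2} only through $\partial_\nu^2p(\rho_0)\neq0$. If $P$ is a second order differential operator then \eqref{prep} is obtained by completing the square, without the preparation theorem. For the Laplacian in Fermi coordinates we have in addition $b=0$ and $U=\Id$.
\end{remark}

\section{Optimality of Theorem~\ref{main}}

The sharpness of the exponents in \eqref{Lq} is the subject of \cite[Section 6]{HT}. In our formulation the exponent $1/6$ can be read off from the Airy equation. Take $\Hil=\mathbb{C}$ and $Q(s)=s$, let $\phi\in C_c^\infty(\R)$ equal one near zero, and put
$$
v(s)=h^{-1/6}\phi(h^{2/3}s)\operatorname{Ai}(-s).
$$
The classical bounds $|\operatorname{Ai}(-s)|\lesssim(1+|s|)^{-1/4}$ and $|\operatorname{Ai}'(-s)|\lesssim(1+|s|)^{1/4}$ give $\norm{v}\lesssim h^{-1/3}$ and $\norm{Lv}\lesssim1$. Thus \eqref{sizes} holds, while $v(0)=h^{-1/6}\operatorname{Ai}(0)$. So Proposition~\ref{ode} is saturated in the regime in which we use it.

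\end{document}
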